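\documentclass[onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\Ndc{N_{\rm dc}}
\def\eps{\varepsilon}
\begin{document}

\title{The Optimal Photon Cost of a Photonic Quantum Finite Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The photonic quantum finite automaton of Candeloro \emph{et al.} recognizes the unary words whose length is a multiple of $m$, and lowers its error probability by counting photons in both output polarizations. Any decision rule based on those counts needs of order $m^2\ln(1/\eps)$ photons to reach error $\eps$. We determine the least mean photon number over all initial states, all passive linear-optical transitions on $d\le\log_2m$ modes and all final measurements. At transmissivity $\eta$ it equals $m^{1/d}\min\{d,\ln(1/\eps)\}+\frac{1-\eta}{\eta}m^{2/d}\ln(1/\eps)$, up to absolute constant factors. For fixed $d$ and $\eta<1$ we also find the exact leading constant. At any fixed loss and dark-count level, a laser and one detector attain the optimal order. With two polarization modes and a reference arm, they reduce the cost from order $m^2$ to order $m$.
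\end{abstract}

\maketitle

\section{Introduction}

Quantum finite automata are among the few models of quantum computation that are small enough to be built in full. Their standard test case is the unary language
\begin{equation}
L_m=\{a^k \mid k\ge0,\ m \text{ divides } k\},\qquad m\ge2 .
\end{equation}
A measure-once one-way quantum finite automaton (1qfa) recognizes $L_m$ with two basis states, but its acceptance gap closes as $m$ grows. Mereghetti \emph{et al.}~\cite{M20} realized this automaton with the polarization of light and restored confidence by sending many photons. Candeloro \emph{et al.}~\cite{C21} then showed that reading the vertical output, alone or together with the horizontal one, lowers the error considerably, even with dark counts.

These works compare particular strategies. Here we find how many photons the best strategy needs. If each input symbol acts on $d\le\log_2m$ optical modes and the transmissivity is $\eta$, the least mean photon number that gives error $\eps$ is of order
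\begin{equation}\label{F}
F=m^{1/d}\min\Big\{d,\ln\frac1\eps\Big\}+\frac{1-\eta}{\eta}\,m^{2/d}\ln\frac1\eps .
\end{equation}
The constants in the upper and lower bounds are independent of all four parameters. For the two polarization modes of one beam, the cost is therefore of order $\sqrt m$ without loss, however small the error, and of order $m\ln(1/\eps)$ at fixed loss. The automaton of~\cite{C21} needs order $m^2\ln(1/\eps)$.

Section~\ref{s:prev} reviews earlier work. Section~\ref{s:model} defines the model and states the two main theorems. Section~\ref{s:laser} gives an implementation with laser light and dark counts. Section~\ref{s:lower} proves the lower bounds, and Section~\ref{s:upper} constructs the automata that match them. Section~\ref{s:comp} compares the strategies on an example from~\cite{C21}, and Section~\ref{s:concl} concludes.

\section{Finite automata, optical modes and photons}\label{s:prev}

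An optical automaton has two resources, modes and photons. The known constructions for $L_m$ lie at opposite ends of the trade-off between them.

The automata of~\cite{M20,C21} use two modes and rotate the polarization by $\pi/m$ per symbol. In~\cite{C21} the $H$ and $V$ counts are independent Poisson variables with means $N_{\rm c}\cos^2(k\pi/m)+\Ndc$ and $N_{\rm c}\sin^2(k\pi/m)+\Ndc$, where $\Ndc$ is the mean number of dark counts. Recall two facts about the Bhattacharyya coefficient $\sum_x\sqrt{P(x)P'(x)}$ of two distributions. It is at most $2\sqrt{\eps(1-\eps)}$ if some test separates them with error $\eps\le1/2$. For Poisson distributions of means $\mu$ and $\mu'$ it equals
\begin{equation}\label{BC}
\exp\big[-\tfrac12(\sqrt\mu-\sqrt{\mu'})^2\big].
\end{equation}
Dark counts only increase~\eqref{BC}. Comparing $k=0$ with $k=1$, every decision rule on the two counts thus needs
\begin{equation}\label{old}
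N_{\rm c}\ge\frac{m^2}{\pi^2}\ln\frac1{4\eps(1-\eps)} .
\end{equation}
This covers the $H$ and $V$ strategies of~\cite{C21}. It also covers their joint strategy, once a verdict is assigned to the runs in which the detectors disagree.

At the other end, Ambainis and Freivalds~\cite{AF} and Ambainis and Nahimovs~\cite{AN} showed that, for prime $m$, a 1qfa with $O(\log m)$ states reaches constant error by combining rotations through different angles. Optically this is one photon in $O(\log m)$ modes. Plachta \emph{et al.}~\cite{P22} realized such automata with orbital angular momentum for $m=5$ and $m=11$. These results do not determine the photon cost when fewer modes are available.

The closest optimality result we know is due to Nair \emph{et al.}~\cite{N12}. They solved the lossless discrimination of $m$ equally spaced phase shifts, and found that zero error requires $(m-1)/2$ photons. This corresponds to the corner $d=1$, $\eta=1$ of~\eqref{F}. A trade-off between modes and energy in a different model, qubit--oscillator circuits, is studied in~\cite{BDK}.

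We borrow several tools. Number-diagonal probes for lossy channels were analyzed by Nair~\cite{N11}. Optimizing over purifications, and the resulting factor $(1-\eta)/\eta$, are familiar from phase estimation~\cite{EMD}. Replacing a photon in many modes by a laser pulse is the idea of coherent-state fingerprinting~\cite{AL}. Choosing the angles amounts to choosing a cyclic group code~\cite{BE}. Such codes obey a lattice-packing bound~\cite{SC}, and the numerical results of~\cite{ST} suggested that they approach it. Lemma~\ref{l:angles} is an averaging argument of the kind used in~\cite{AF,AN}, and Lemma~\ref{l:lp} follows Delsarte's method~\cite{D}.

\section{Measure-once one-way quantum finite automaton on $d$ modes}\label{s:model}

A \emph{$d$-mode photonic 1qfa} consists of:
\begin{enumerate}
\item an initial state of $d$ signal modes and an arbitrary idler system;
\item a passive linear-optical unitary, applied to the signal modes once per input symbol;
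\item a two-outcome measurement on signal and idler.
\end{enumerate}
The signal modes suffer pure loss with transmissivity $\eta\in(0,1]$, the same for all modes and all words. We put $\lambda=1-\eta$. The idler is lossless and may serve as a phase reference. Detector noise can be regarded as part of the measurement, so our lower bounds allow for it.

The \emph{cost} is the initial mean number of signal photons. Let $N_*$ be the infimum of the cost over automata that misclassify every word with probability at most $\eps$. Let $N_*^{\rm os}$ be the same infimum for one-sided error, meaning that words in $L_m$ are always accepted. Throughout, $c$ and $C$ denote positive absolute constants whose values may change from line to line.

\begin{theorem}\label{t:order}
For all $m\ge2$, $1\le d\le\log_2m$, $0<\eta\le1$ and $0<\eps\le1/3$,
\[
cF\le N_*\le N_*^{\rm os}\le CF ,
\]
with $F$ given by~\eqref{F}. If $\eta\le1/2$, this holds for every $d\ge1$.
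\end{theorem}

Let $\gamma_d$ be the Hermite constant, that is, the largest possible squared length of the shortest nonzero vector in a lattice of covolume one in $\mathbb R^d$.

\begin{theorem}\label{t:sharp}
Fix $d\ge1$ and $0<\eta<1$. As $m\to\infty$, uniformly in $0<\eps<1$,
\begin{equation}\label{sharp}
N_*^{\rm os}=(1+o(1))\,\frac{d}{4\pi^2\gamma_d}\,\frac{1-\eta}{\eta}\,m^{2/d}\ln\frac1\eps .
\end{equation}
The same formula holds for $N_*$ if also $\eps\to0$.
\end{theorem}

Both theorems reduce to statements about a generating function. Work in the eigenmodes of the transition, with eigenphases $\theta_j$, and put $z^{(k)}=(e^{ik\theta_1},\dots,e^{ik\theta_d})$. Let $p_n$, $n\in\mathbb N^d$, be the initial photon-number distribution. Write $N_j$ for the mean of $n_j$ and $N=\sum_jN_j$ for the cost. We use the notation $z^n=\prod_jz_j^{n_j}$ and $|n|=\sum_j|n_j|$, and define
\begin{equation}\label{G}
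G(z)=\sum_np_nz^n,\qquad G(\eta z^{(k)}+\lambda w)=\sum_{l\in\mathbb N^d}c_l(k)\,w^l .
\end{equation}
Set $\delta=2\sqrt{\eps(1-\eps)}$ for two-sided error $\eps<1/2$, and $\delta=\sqrt\eps$ for one-sided error.

\begin{lemma}\label{l:red}
(i) If the automaton has error at most $\eps$, then $|G(\eta z^{(k)}+\lambda w)|\le\delta$ whenever $m\nmid k$ and all $|w_j|\le1$.

(ii) Let $\theta=2\pi g/m$ with $g\in\mathbb Z^d$. For every distribution $p$ there is an automaton with this distribution that always accepts the words of $L_m$, and accepts $a^k$ with probability
\begin{equation}\label{acc}
\eps_k=\sum_{l:\,c_l(0)>0}\frac{|c_l(k)|^2}{c_l(0)}\ \le\ \xi_k(G):=\sum_l|c_l(k)| .
\end{equation}
\end{lemma}

\begin{proof}
Purify the input as $\sum_n\sqrt{p_n}|\chi_n\rangle|n\rangle$ with unit vectors $\chi_n$. Let $P(s,l)$ be the probability that the photon numbers $s$ survive and $l$ are lost. Then $\sum_{s,l}P(s,l)z^sw^l=G(\eta z+\lambda w)$, and the output on $a^k$ has the purification
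\[
\sum_{s,l}\sqrt{P(s,l)}\,(z^{(k)})^s\,|\chi_{s+l}\rangle|s\rangle|l\rangle_{\rm env}.
\]

(i) If all $|w_j|=1$, multiplying each term by $w^l$ gives another purification. Its overlap with the one for $k=0$ is $G(\eta z^{(k)}+\lambda w)$. By Uhlmann's theorem and the monotonicity of fidelity, the modulus of this overlap is at most the Bhattacharyya coefficient of the two outcome distributions, hence at most $\delta$. The maximum principle extends the bound to $|w_j|\le1$. Negative $k$ follow by conjugation.

(ii) Take $|\chi_n\rangle=|n\rangle$. The output is $\sum_l|\psi_{l,k}\rangle\langle\psi_{l,k}|$, where $|\psi_{l,k}\rangle=\sum_s\sqrt{P(s,l)}(z^{(k)})^s|s+l\rangle|s\rangle$. Vectors with different $l$ are orthogonal, and $\langle\psi_{l,0}|\psi_{l,k}\rangle=c_l(k)$. Accepting on the closed span of the $\psi_{l,0}$ gives the formula for $\eps_k$, which equals $1$ if $m\mid k$. Finally, $|c_l(k)|\le c_l(0)$.
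\end{proof}

\section{Photonic implementation of the 1qfa with laser light}\label{s:laser}

We first choose the angles. The following lemma serves both the laser scheme and the strategies of Section~\ref{s:upper}, and it does not require $m$ to be prime.

\begin{lemma}\label{l:angles}
For every $\sigma\in(0,1)$ there is $B\ge1$ with the following property. For all $m\ge2$ and $d\ge1$, with $M=Bm^{1/d}$, there is $g\in\mathbb Z^d$ such that $\theta=2\pi g/m$ satisfies
\begin{equation}\label{angles}
\sum_{k=1}^{m-1}\prod_{j=1}^d\frac1{1+M^2|1-z^{(k)}_j|^2}\le\sigma^d .
\end{equation}
\end{lemma}

\begin{proof}
Let $f(x)=(1+4M^2\sin^2\pi x)^{-1}$. This function is even, decreases on $[0,1/2]$, and has integral $(1+4M^2)^{-1/2}$ over a period. Hence
\begin{equation}\label{riem}
\sum_{t=1}^{s-1}f(t/s)\le s/M\qquad(s\ge2).
\end{equation}
Take an integer $q\ge4/\sigma$, and set $B=q^3q!$ and $g_1=1$. For $d=1$, Eq.~\eqref{riem} proves the claim.

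For $d\ge2$, let $g_j=1+q!\,b_j$ for $j\ge2$, with $b_j$ independent and uniform in $\{0,\dots,m-1\}$. Suppose that $k/m$ has reduced denominator $s$. Then $kg_j/m \bmod 1$ is uniform on a set of at least $s/q!$ multiples of $1/s$. It can vanish only if $s$ is coprime to $q!$, which forces $s>q$, and it then vanishes with probability $1/s$. By~\eqref{riem},
\[
\mathbb E f(kg_j/m)\le \mathbf 1_{s>q}/s+q!/M .
\]
Apply~\eqref{riem} again to the factor $j=1$. The expectation of the sum in~\eqref{angles} is then at most
\[
2^{d-1}\Big[m\Big(\frac{q!}M\Big)^d+\frac{m^{-1/d}}B\sum_{s\mid m,\ s>q}s^{2-d}\Big].
\]
The first term in brackets is at most $q^{-d}$. The second is at most $dq^{3-d}/B\le dq^{-d}$. For $d=2$ this holds because $m$ has at most $2\sqrt m$ divisors. For $d\ge3$ it follows from $m^{-1/d}s^{2-d}\le q^{3-d}s^{-1-1/d}$ and $\sum_{s\ge2}s^{-1-1/d}\le d$. The total is at most $2^{d-1}(1+d)q^{-d}\le\sigma^d$, so some choice of $g$ works.
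\end{proof}

Now send a laser pulse into a balanced Mach--Zehnder interferometer, with equal amplitudes in $d$ modes. Let $N$ be its mean photon number, counting both arms. In one arm each symbol applies the phases $2\pi g_j/m$. The other arm is a reference with the same transmissivity. One detector collects all the light at the dark port. Its count on the word $a^k$ is Poissonian with mean
\begin{equation}\label{dark}
\Ndc+\frac{\eta N}d\sum_{j=1}^d\sin^2\frac{\pi kg_j}m .
\end{equation}
For $d=2$ the modes can be the circular polarizations of one beam. A symbol is then a polarization rotator together with a polarization-independent phase delay.

The same mean~\eqref{dark} can be obtained without a reference arm, using $2d$ modes. One sends $d$ horizontally polarized beams through rotators of angles $\pi g_j/m$ and collects their vertical components. The case $d=1$, $g=1$ of this variant is the $V$ strategy of~\cite{C21}.

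\begin{theorem}\label{t:laser}
Let $\Delta=\min_{1\le k<m}\frac1d\sum_j\sin^2(\pi kg_j/m)$. A threshold on the count recognizes $L_m$ with error at most
\begin{equation}\label{laser}
\exp\Big[-\tfrac12\big(\sqrt{\Ndc+\eta N\Delta}-\sqrt{\Ndc}\big)^2\Big].
\end{equation}
Hence $N=\frac2{\eta\Delta}\big[\ln(1/\eps)+\sqrt{2\Ndc\ln(1/\eps)}\big]$ photons suffice. For all $m$ and $d$ there is $g$ with $\Delta\ge cm^{-2/d}$. For $d=2$, the choice $g=(1,\lfloor\sqrt m\rfloor)$ gives $\Delta\ge\frac12\sin^2(\pi\lfloor\sqrt m\rfloor/m)\sim\pi^2/(2m)$.
\end{theorem}

\begin{proof}
The likelihood-ratio test between the means $\Ndc$ and $\Ndc+\eta N\Delta$ is a threshold test. Its two error probabilities sum to $\sum_x\min\{P(x),P'(x)\}$, which is at most the coefficient~\eqref{BC}. A larger mean only makes rejection more likely. This proves~\eqref{laser}.

Take $g$ from Lemma~\ref{l:angles} with $\sigma=1/2$. Each term of~\eqref{angles} is at most $2^{-d}$, so the arithmetic--geometric mean inequality gives $1+4M^2\Delta\ge2$.

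Finally, let $b=\lfloor\sqrt m\rfloor$. By symmetry it suffices to consider $k\le m/2$. If $1\le k<b$, then $b\le kb\le m-b$. If $k\ge b$, then $b\le k\le m-b$. In either case one of the two squared sines is at least $\sin^2(\pi b/m)$.
\end{proof}

When $\Ndc=O(\ln(1/\eps))$, the cost of this scheme is $O(\eta^{-1}m^{2/d}\ln(1/\eps))$. The next section shows that no quantum state and no measurement can improve on it by more than a factor $O(1/(1-\eta))$.

\section{Confidence amplification: the quantum limits}\label{s:lower}

In this section the eigenphases are arbitrary real numbers. We prove one inequality for each term of~\eqref{F}.

\begin{lemma}\label{l:lp}
Every automaton with error at most $\eps$ satisfies, for all $0<x<1$,
\[
x^N\le\delta+\frac{1-\delta}m\Big(\frac{1+x}{1-x}\Big)^d .
\]
\end{lemma}

\begin{proof}
Let $K(z)=\sum_{n\in\mathbb Z^d}x^{|n|}z^n$ be the Poisson kernel of the torus. It is positive, and $K(1)=[(1+x)/(1-x)]^d$. Put $y=\sum_np_nx^{|n|}$, so that $y\ge x^N$ by Jensen's inequality.

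The Fourier coefficient of $GK$ at $n$ is $\sum_vp_vx^{|n-v|}\ge yx^{|n|}$. Thus $(G-y)K$ has nonnegative Fourier coefficients, and its values at the points $z^{(k-k')}$, $0\le k,k'<m$, have a nonnegative sum. The corresponding sum $S$ for $K$ is at least $m^2$, which is the contribution of $n=0$.

Lemma~\ref{l:red}(i), with $w=z^{(k-k')}$, gives $|G(z^{(k-k')})|\le\delta$ for $k\ne k'$. Therefore
\[
0\le m(1-y)K(1)+(\delta-y)\big(S-mK(1)\big)=m(1-\delta)K(1)-(y-\delta)S .
\]
It follows that $y\le\delta+(1-\delta)K(1)/m$.
\end{proof}

\begin{lemma}\label{l:loss}
Let $\eta<1$ and $T=(\lambda/\eta)\ln(1/\delta^2)$. Every automaton with error at most $\eps$ satisfies
\[
\sum_jN_j\,|1-z_j^{(k)}|^2\ge T\qquad\text{whenever } m\nmid k .
\]
\end{lemma}

\begin{proof}
Write $z=z^{(k)}$. If $z_j=1$, we keep the $j$th argument of $G$ equal to $x_j=1$ throughout. For the other $j$, consider the map $s\mapsto z_j(s-1)/(s+1)$. It sends the half-plane $\operatorname{Re}s\ge0$ into the closed unit disc, and the line $\operatorname{Re}s=\eta/\lambda$ into the circle with center $\eta z_j$ and radius $\lambda$.

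The preimage of $x\in(0,1)$ has real part $(1-x^2)/|z_j-x|^2$. For small $\tau>0$ we may therefore choose $x_j=1-\frac\tau2|1-z_j|^2+o(\tau)$ whose preimage is $\tau+iy_j$, with $y_j$ real. Define
\[
f(s)=G\Big(\Big(z_j\frac{s+iy_j-1}{s+iy_j+1}\Big)_j\Big).
\]
Then $|f|\le1$ on the strip $0\le\operatorname{Re}s\le\eta/\lambda$, and $|f|\le\delta$ on its right edge by Lemma~\ref{l:red}(i). Jensen's inequality and Hadamard's three-lines theorem give
\[
\prod_jx_j^{N_j}\le G(x)=f(\tau)\le\delta^{\tau\lambda/\eta}.
\]
Take logarithms, divide by $\tau$ and let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:order}]
By comparing volumes, among any $Q\ge2$ points of $\mathbb R^d/\mathbb Z^d$ there are two that differ by at most $Q^{-1/d}$ in every coordinate. Apply this to the points $k\theta/2\pi$, $0\le k<m$. We obtain $1\le k<m$ with $|1-z_j^{(k)}|\le2\pi m^{-1/d}$ for all $j$. Lemma~\ref{l:loss} then gives, for every $d$,
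\begin{equation}\label{lossLB}
N\ge\frac{m^{2/d}}{4\pi^2}\,T .
\end{equation}
For $\eps\le1/3$ we have $\ln(1/\delta)\ge c\ln(1/\eps)$, so this is the second term of $F$, up to a constant. That term dominates the first when $\eta\le1/2$.

Now let $d\le\log_2m$. In Lemma~\ref{l:lp} choose $(1+x)/(1-x)=m^{1/d}/\sqrt2$, which is at least $\sqrt2$. Then $\ln(1/x)\le10\,m^{-1/d}$. Put $b=\max\{\delta,2^{-d/2}\}\le2\sqrt2/3$. The lemma gives
\[
x^N\le1-(1-\delta)(1-2^{-d/2})\le b(2-b)\le b^{\,c}.
\]
Hence $N\ge cm^{1/d}\min\{d,\ln(1/\eps)\}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:sharp}]
Fix $\tau\in(0,1)$. Put $\alpha=\theta/2\pi$ and $\|x\|^2=4\pi^2\sum_j(N_j+\tau N/d)x_j^2$. By Lemma~\ref{l:loss},
\begin{equation}\label{sep}
\|k\alpha+n\|^2\ge T\qquad(m\nmid k,\ n\in\mathbb Z^d).
\end{equation}

Suppose first that every nonzero vector of the group $\mathbb Z\alpha+\mathbb Z^d$ has $\|\cdot\|^2\ge T$. This group is then a lattice, and it contains $\mathbb Z^d$ with index at least $m$. The definition of $\gamma_d$ and the arithmetic--geometric mean inequality give
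\begin{equation}\label{herm}
T\le4\pi^2\gamma_d\,m^{-2/d}\prod_j(N_j+\tau N/d)^{1/d}\le4\pi^2\gamma_d(1+\tau)\,m^{-2/d}N/d .
\end{equation}

Otherwise there is a shorter nonzero vector, and by~\eqref{sep} it lies in $\mathbb Zm\alpha+\mathbb Z^d$. Some multiple $v$ of it has $\sqrt T\le\|v\|<2\sqrt T$. Nonzero integer vectors have norm at least $\rho=2\pi\sqrt{\tau N/d}$. Let $J=\lfloor\rho/(4\sqrt T)\rfloor$. By~\eqref{lossLB}, $J\to\infty$ with $m$, uniformly in $\eps$ and in the automaton.

The $mJ$ points $k\alpha+iv$, with $0\le k<m$ and $0\le i<J$, are at mutual distance at least $\sqrt T$ modulo $\mathbb Z^d$. For different $k$ this is~\eqref{sep}. For equal $k$ it follows from $\|v\|\ge\sqrt T$ and $J\|v\|\le\rho/2$. Comparing volumes as before gives $T\le8\pi^2N(mJ)^{-2/d}$, which is stronger than~\eqref{herm} for large $m$.

It remains to let $\tau\to0$. For one-sided error $\ln(1/\delta^2)=\ln(1/\eps)$, and for two-sided error the ratio of the two tends to one as $\eps\to0$.
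\end{proof}

\section{Confidence amplification: optimal strategies}\label{s:upper}

From now on $\theta=2\pi g/m$, and the measurement is that of Lemma~\ref{l:red}(ii). We need only choose $G$.

\subsection{Negative binomial statistics}

\begin{proposition}\label{p:nb}
For real $r,\mu>0$, the choice $G(z)=\prod_j[1+\mu(1-z_j)]^{-r}$ has cost $dr\mu$ and gives
\begin{equation}\label{nb}
\eps_k=\prod_j\big(1+A|1-z_j^{(k)}|^2\big)^{-r},\qquad A=\frac{\eta\mu(1+\mu)}{1+\lambda\mu}.
\end{equation}
\end{proposition}

\begin{proof}
Equation~\eqref{acc} factorizes over the modes, so take $d=1$. Put $\beta_k=1+\mu-\eta\mu z^{(k)}$. Then $c_l(k)=\binom{r+l-1}l(\lambda\mu)^l\beta_k^{-r-l}$, and summing the binomial series gives $\eps_k=(|\beta_k|^2/\beta_0-\lambda\mu)^{-r}$. Now use $\beta_0=1+\lambda\mu$ and $|\beta_k|^2=\beta_0^2+\eta\mu(1+\mu)|1-z^{(k)}|^2$.
\end{proof}

For $r=1$ the probe is a two-mode squeezed vacuum in each mode. The freedom to take $r\ll1$ is what avoids a spurious factor of $d$ in the cost.

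Take $g$ and $M$ from Lemma~\ref{l:angles} with $\sigma\le1/e$, and let $\mu=M+2\lambda M^2/\eta$. Then $\eta\mu\ge M+\lambda M^2$, so $\eta\mu^2\ge M^2(1+\lambda\mu)$ and $A\ge M^2$. Equations~\eqref{angles} and~\eqref{nb} give $\eps_k\le e^{-rd}$ for $m\nmid k$. Choosing $r=\ln(1/\eps)/d$ yields
\begin{equation}\label{UB1}
N_*^{\rm os}\le\Big(M+\frac{2\lambda}\eta M^2\Big)\ln\frac1\eps .
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:sharp}]
We use the equidistribution of Hecke points~\cite{COU,EO} in the following form. For $d\ge2$, the lattices $\Lambda\supset\mathbb Z^d$ with $\Lambda/\mathbb Z^d$ cyclic of order $m$, rescaled to covolume one, become equidistributed for the Haar measure on ${\rm SL}_d(\mathbb R)/{\rm SL}_d(\mathbb Z)$ as $m\to\infty$.

The unimodular lattices whose squared minimum exceeds a given number below $\gamma_d$ form a nonempty open set. We can therefore choose $\Lambda=\mathbb Z^d+\mathbb Zg/m$, of index $m$, with squared minimum $(\gamma_d-o(1))m^{-2/d}$. For $d=1$ take $g=1$.

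Let $m\nmid k$, and let $x\in[-\frac12,\frac12]^d$ represent $kg/m$. It is a nonzero vector of $\Lambda$, and so
\[
\sum_j|1-z_j^{(k)}|^2=\sum_j4\sin^2(\pi x_j)\ge(4\pi^2\gamma_d-o(1))\,m^{-2/d}.
\]
Indeed, if all $|x_j|\le m^{-1/(2d)}$ we may linearize the sines, and otherwise the sum is at least $16m^{-1/d}$.

Now set $\mu=m^{1/d}$. Then $A\sim\eta\mu/\lambda$ and $Am^{-2/d}\to0$. Using $\prod_j(1+y_j)\ge1+\sum_jy_j$ in~\eqref{nb}, we find
\[
\ln(1/\eps_k)\ge(1-o(1))\,r\mu\,\frac\eta\lambda\,4\pi^2\gamma_d\,m^{-2/d}.
\]
The cost is $dr\mu$, and the $o(1)$ term does not depend on $r$. This proves~\eqref{sharp}.
\end{proof}

\subsection{Weak loss and very small error}

The bound~\eqref{UB1} exceeds $F$ by an unbounded factor when $\lambda M\ll1$ and $\ln(1/\eps)\gg d$. In this range we use a different state. It has no error without loss, and an error exponentially small in $1/\lambda$ with loss.

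\begin{proposition}\label{p:weak}
There are absolute constants $\sigma\le1/e$ and $c_0>0$ with the following property. For all $m$ and $d$, with $g$ and $M$ from Lemma~\ref{l:angles}, there is a probability generating function $G$ of cost at most $CdM$ such that
\begin{equation}\label{weak}
\xi_k(G)\le\exp\Big(-\frac d{12\lambda M}\Big)\qquad(1\le k<m,\ \ 0<\lambda M\le c_0).
\end{equation}
The function $G$ does not depend on $\lambda$, and $\xi_k(G)=0$ for $\lambda=0$.
\end{proposition}

The idea is to build a factor $R$ that is extremely small on each polydisc $\eta z^{(k)}+\lambda w$. We then multiply it by a heavy-tailed envelope that makes all the Taylor coefficients positive. In the proof the constants do not depend on $\sigma$, which is fixed in Step~4.

\begin{proof}
For $f$ analytic in the open unit polydisc, define the function
\[
[f]=\sum_{\alpha\in\{0,1,2,3\}^d}\frac{|\mathcal D^\alpha f|}{\alpha!},\qquad \mathcal D_j=\frac{z_j}M\frac\partial{\partial z_j}.
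\]
It satisfies $[f_1+f_2]\le[f_1]+[f_2]$ and, by the Leibniz rule, $[f_1f_2]\le[f_1][f_2]$. Put
\[
\Phi_k(z)=\prod_j\big(1+M|z_j-z_j^{(k)}|\big)^{-1}\qquad(0\le k<m).
\]
The triangle inequality and~\eqref{angles} give
\begin{equation}\label{peetre}
\Phi_k(z)\Phi_{k'}(z)\le\Phi_0(z^{(k-k')}),\qquad\sum_{k=1}^{m-1}\Phi_0(z^{(k)})^2\le\sigma^d .
\end{equation}

\emph{Step 1: a factor that is small near one point.} In one variable let $\zeta=M(1-z)$, so that $\operatorname{Re}\zeta>0$. Define $\varphi=(1+|\zeta|)^{-1}$ and
\[
u_0=\Big(\frac\zeta{1+\zeta}\Big)^6e^{-1/\zeta},\qquad u=1-(1-u_0)^5 .
\]
The function $1-u_0$ and its first three $\zeta$-derivatives are bounded by $C\varphi$. For $|\zeta|\le2$ this holds because $|e^{-1/\zeta}|\le1$ and the factor $\zeta^6$ absorbs the poles produced by differentiation. For $|\zeta|\ge2$ it holds because $1-u_0$ is analytic in $|\zeta|>1$ and vanishes at infinity. Since $\mathcal D=-z\,\partial_\zeta$ and $M\ge1$, we obtain
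\[
[1-u]\le C\varphi^5,\qquad[u]\le C,\qquad[(1+\zeta)^{-1}]\le C\varphi,\qquad|u|\le31\,e^{-\operatorname{Re}(1/\zeta)} .
\]
With $u_j=u(z_j)$, set
\[
Y(z)=\prod_j(1-u_j)\sum_{s\in\mathbb N^d,\ |s|<d}\ \prod_ju_j^{s_j}.
\]
The sum has at most $4^d$ terms, so $[Y]\le C^d\Phi_0^5$.

Extending the sum to all $s$ would give $1$ as a formal power series in the $u_j$. Hence $1-Y$ is a polynomial in the $u_j$ whose monomials have degrees between $d$ and $2d$. The absolute values of its coefficients sum to at most $8^d$. If $z_j=\eta+\lambda w_j$ with $|w_j|<1$, then $\operatorname{Re}(1/\zeta_j)\ge1/(2\lambda M)$. At such points,
\begin{equation}\label{tiny}
|1-Y|\le C^de^{-d/(2\lambda M)} .
\end{equation}

\emph{Step 2: all the points at once.} Let $Y_k(z)=Y(z/z^{(k)})$, with coordinatewise division, and let $R=\prod_{k=1}^{m-1}(1-Y_k)$. The Taylor coefficients of $R$ are real, because those of $Y$ are real and conjugation exchanges $z^{(k)}$ with $z^{(m-k)}$.

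Given $z$, let $k^*$ maximize $\Phi_k(z)$ over $1\le k<m$. For the other $k$ we have $\Phi_k^5\le(\Phi_k\Phi_{k^*})^2$. By~\eqref{peetre}, $\sum_{k\ne0,k^*}[Y_k]\le(C\sigma)^d\le1$ if $\sigma$ is small enough. Consequently
\begin{equation}\label{R}
[R-1]\le\prod_{k=1}^{m-1}(1+[Y_k])-1\le e\sum_{k=1}^{m-1}[Y_k],\qquad|R|\le C^d|1-Y_k|\quad(1\le k<m).
\end{equation}

\emph{Step 3: Taylor coefficients.} Let $W=\prod_j(1+\zeta_j)^{-2}$ and $Q=W(R-1)$. Equations~\eqref{peetre} and~\eqref{R} give
\[
[Q]\le C^d\sum_{k=1}^{m-1}\Phi_0^2\,\Phi_k^5\le C^d\sum_{k=1}^{m-1}\Phi_0(z^{(k)})^2\,\Phi_k^3 .
\]
Fix $n\in\mathbb N^d$ and consider the torus $|z_j|=r_j=(n_j+1)/(n_j+2)$, for which $r_j^{-n_j}\le e$. On the $j$th circle, $\varphi\le2(n_j+1)/(n_j+M)$. The mean of $\varphi^2$ over that circle is at most $1/M$, because $|1-r_je^{it}|\ge|\sin(t/2)|$. Hence the mean of $[Q]$ over the torus is at most
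\[
(C\sigma)^d\prod_j\frac{n_j+1}{M(n_j+M)} .
\]
Apply Cauchy's formula to each $\mathcal D^\alpha Q/\alpha!$, sum over $\alpha$, and use $\sum_{i\le3}y^i/i!\ge(1+y)^3/6$. The coefficient of $z^n$ in $Q$ then obeys
\begin{equation}\label{Qn}
|Q_n|\le(C\sigma)^d\prod_jh(n_j),\qquad h(x)=\frac{x+1}{M^2}\Big(1+\frac xM\Big)^{-4}.
\end{equation}

\emph{Step 4: positivity.} We have $c\le\sum_{x\ge0}h(x)\le C$ and $\sum_{x\ge0}xh(x)\le CM$. The coefficients of $(1+\zeta)^{-2}$ are $b(x)=(x+1)M^x/(1+M)^{x+2}$, a probability distribution of mean $2M$. We claim that the convolutions satisfy
\begin{equation}\label{conv}
h*h\le C\,h*b .
\end{equation}
For $x\le2M$ this follows from $h\le Cb$ on $[0,2M]$. For $x>2M$, the function $h$ varies by a bounded factor on $[x/2,x]$. Thus $(h*h)(x)\le Ch(x)$, while $(h*b)(x)\ge ch(x)\sum_{y\le M}b(y)\ge ch(x)$.

Let $E(z)=\sum_n\prod_jh(n_j)\,z^n$. By~\eqref{Qn} and~\eqref{conv}, $|(EQ)_n|\le(C\sigma)^d(EW)_n$. Fix $\sigma\le1/e$ small enough for Step~2 and for $C\sigma\le1/2$ here. Since $EWR=EW+EQ$, we get
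\[
\tfrac12(EW)_n\le(EWR)_n\le\tfrac32(EW)_n .
\]
Let $G$ be $EWR$ divided by the sum of its coefficients. It is a probability generating function. Its coefficients satisfy $p_n\le3p^0_n$, where $p^0$ is the product distribution generated by $EW/E(1)$. Each coordinate of $p^0$ has mean at most $CM$, so the cost is at most $CdM$. Moreover $|G|\le2|R|$, because $|E|\le E(1)$ and $|W|\le1$.

\emph{Step 5: the error.} By~\eqref{tiny} and~\eqref{R}, for $1\le k<m$ and all $|w_j|<1$,
\[
|G(\eta z^{(k)}+\lambda w)|\le\beta:=C^de^{-d/(2\lambda M)} .
\]
Cauchy's estimate gives $|c_l(k)|\le\beta$. We also have $|c_l(k)|\le c_l(0)$, where $c_l(0)$ is the distribution of the numbers of lost photons. H\"older's inequality yields
\[
\xi_k(G)\le\beta^{1/3}\sum_lc_l(0)^{2/3}\le\beta^{1/3}\Big(\frac{\pi^2}6\Big)^{d/3}\Big(\mathbb E\prod_j(1+l_j)\Big)^{2/3}.
\]
The expectation equals $\mathbb E\prod_j(1+\lambda n_j)\le3(1+C\lambda M)^d$. For $\lambda M\le1$ we thus have $\xi_k(G)\le C^de^{-d/(6\lambda M)}$, which implies~\eqref{weak} if $c_0$ is small enough. Letting $\lambda\to0$ in $|G(\eta z^{(k)})|\le\xi_k(G)$ gives $G(z^{(k)})=0$, which is the claim for $\lambda=0$.
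\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:order}]
Use $g$ and $M=Bm^{1/d}$ from Proposition~\ref{p:weak}, so that $B$ is an absolute constant. If $\ln(1/\eps)\le d$, or if $\lambda M>c_0$, the right side of~\eqref{UB1} is at most $CF$.

Otherwise use the generating function $G^t$, with $t=1+\lfloor12\lambda M\ln(1/\eps)/d\rfloor$. The sum of the absolute values of Taylor coefficients is submultiplicative, so $\xi_k(G^t)\le\xi_k(G)^t\le\eps$. The cost is at most
\[
CtdM\le C\big[dM+12\lambda M^2\ln(1/\eps)\big]\le CF .\qedhere
\]
\end{proof}

\section{Comparison of the strategies}\label{s:comp}

Consider two signal modes, fixed $\eta<1$, large $m$, small $\eps$ and no dark counts. Let $\ell=\ln(1/\eps)$, and recall that $\gamma_2=2/\sqrt3$. The photon costs are:
\begin{center}
\begin{tabular}{ll}
\hline
Any rule on the counts of~\cite{C21}, Eq.~\eqref{old}\quad{} & at least $(1-o(1))\,m^2\ell/(\pi^2\eta)$\\
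Laser and one detector, Theorem~\ref{t:laser} & at most $(4+o(1))\,m\ell/(\pi^2\eta)$\\
Best possible, Theorem~\ref{t:sharp} & $(\sqrt3+o(1))\,(1-\eta)\,m\ell/(4\pi^2\eta)$\\
\hline
\end{tabular}
\end{center}
Without loss, Proposition~\ref{p:weak} gives zero error with $O(\sqrt m)$ photons.

The gain is visible for small $m$ as well. For $m=11$, $N_{\rm c}=500$ and $\Ndc=100$, Ref.~\cite{C21} reports errors $0.205$ for the $H$ strategy and $0.034$ for the $V$ strategy. In our notation $\eta N=500$. Take $g=(1,3)$. For $k=1,\dots,5$, the pairs $(kg_1,kg_2)$ modulo $11$ are, up to signs, $(1,3)$, $(2,5)$, $(3,2)$, $(4,1)$ and $(5,4)$. The first is the worst, so
\[
\Delta=\tfrac12\big[\sin^2(\pi/11)+\sin^2(3\pi/11)\big]>0.325 .
\]
Equation~\eqref{laser} then bounds the error on every word by $5\times10^{-9}$, with the same photon number and the same dark counts. This figure is an evaluation of the closed formula, and we report no simulation or experiment.

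\section{Conclusions}\label{s:concl}

We have determined the photon cost of recognizing $L_m$ with up to $\log_2m$ modes. The result holds up to absolute constants for every loss and every error $\eps\le1/3$, and with the exact leading constant for fixed $d$ and fixed loss. The $m^2$ scaling of~\cite{M20,C21} is a consequence of using a single rotation angle. With $d$ independent phases, laser light reaches $m^{2/d}$, which is the optimal order at any fixed loss. The further gain to $m^{1/d}$ is available when $1-\eta$ is at most of order $m^{-1/d}$.

The strategies of Section~\ref{s:upper} identify what is physically allowed, and they are not experimental proposals. They assume a lossless idler and an ideal measurement, and our constant in the upper bound of Theorem~\ref{t:order} is very large. The laser scheme needs neither assumption. We have not treated losses that grow with the length of the word, nor determined the cost when $d\gg\log m$ and $\eta\to1$ together.

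\begin{thebibliography}{99}
\bibitem{M20} C. Mereghetti, B. Palano, S. Cialdi, V. Vento, M. G. A. Paris and S. Olivares, Phys. Rev. Research \textbf{2}, 013089 (2020).
\bibitem{C21} A. Candeloro, C. Mereghetti, B. Palano, S. Cialdi, M. G. A. Paris and S. Olivares, \emph{An enhanced photonic quantum finite automaton}, arXiv:2109.10101.
\bibitem{AF} A. Ambainis and R. Freivalds, in \emph{Proc. 39th FOCS} (1998), p.~332.
\bibitem{AN} A. Ambainis and N. Nahimovs, Theor. Comput. Sci. \textbf{410}, 1916 (2009).
\bibitem{P22} S. Z. D. Plachta, M. Hiekkam\"aki, A. Yakary{\i}lmaz and R. Fickler, Quantum \textbf{6}, 752 (2022), arXiv:2202.04915.
\bibitem{N12} R. Nair, B. J. Yen, S. Guha, J. H. Shapiro and S. Pirandola, \emph{Symmetric $M$-ary phase discrimination using quantum-optical probe states}, arXiv:1206.0673.
\bibitem{BDK} L. Brenner, B. Dias and R. Koenig, \emph{Trading modes against energy}, arXiv:2509.18854.
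\bibitem{N11} R. Nair, \emph{Discriminating quantum-optical beam-splitter channels with number-diagonal signal states}, arXiv:1105.4063.
\bibitem{EMD} B. M. Escher, R. L. de Matos Filho and L. Davidovich, Nature Phys. \textbf{7}, 406 (2011).
\bibitem{AL} J. M. Arrazola and N. L\"utkenhaus, \emph{Quantum fingerprinting with coherent states and a constant mean number of photons}, arXiv:1309.5005.
\bibitem{BE} E. Biglieri and M. Elia, IEEE Trans. Inf. Theory \textbf{22}, 624 (1976).
\bibitem{SC} R. M. Siqueira and S. I. R. Costa, Des. Codes Cryptogr. \textbf{49}, 307 (2008).
\bibitem{ST} J. E. Strapasson and C. Torezzan, \emph{A heuristic approach for designing cyclic group codes}, arXiv:1509.05454.
\bibitem{D} P. Delsarte, Philips Res. Rep. Suppl. \textbf{10} (1973).
\bibitem{COU} L. Clozel, H. Oh and E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. \textbf{144}, 327 (2001).
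\bibitem{EO} A. Eskin and H. Oh, \emph{Ergodic theoretic proof of equidistribution of Hecke points}, Ergodic Theory Dynam. Systems \textbf{26}, 163 (2006).
\end{thebibliography}

\end{document}
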